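\documentclass[11pt]{article}
\usepackage[a4paper, left=2cm, right=2cm, top=3cm, bottom=3cm]{geometry}
\usepackage[comma, round]{natbib}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, allcolors=blue, linktocpage]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
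\newcommand{\bc}{\mathfrak{bc}}
\newcommand{\eps}{\varepsilon}

\title{A sharp criterion for the optimality of the synchronous coupling between fractional stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the synchronous coupling attains the adapted Wasserstein distance between scalar stochastic differential equations driven by fractional Brownian motions on \([0,T]\).
For Hurst parameter \(H\geq1/2\), it is optimal for every Borel drift of linear growth.
For \(H<1/2\), it is optimal provided that the drift, after the Lamperti transform, has slope at least \(-\kappa_H/T\), where \(\kappa_H\in(0,\infty)\) is an explicit constant.
Both statements hold for general submodular costs.
The threshold is exact: every autonomous drift which violates it admits a smooth Brownian diffusion against which the synchronous coupling is not optimal for the quadratic cost.
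Finally, for two equations with \(H<1/2\) and a short horizon, we prove optimality for the quadratic cost without any one-sided bound, for distributional drifts in the whole Catellier--Gubinelli range.
\end{abstract}

\tableofcontents

\section{Introduction}
Two stochastic processes may have close laws and yet reveal their randomness in very different ways.
The adapted Wasserstein distance detects this difference by admitting only couplings under which neither process anticipates the other \citep{lassalle18,bbbe20}.
For processes \(X_1\) and \(X_2\) on \([0,T]\), it is given by
\begin{equation*}
\AW_2(X_1,X_2)^2=\inf_{\pi\text{ bicausal}}E_\pi\Big[\int_0^T|X_1(t)-X_2(t)|^2\md t\Big].
\end{equation*}
We study this problem for two scalar equations of the form
\begin{equation}\label{eqn-sde}
\md X(t)=b(t,X(t))\md t+\sigma(t,X(t))\circ\md B_H(t),\qquad B_H(t)=\int_0^tk_H(t,s)\md W(s),
\end{equation}
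where \(W\) is a Brownian motion and \(k_H\) is the Molchan--Golosov kernel \eqref{eqn-k} with Hurst parameter \(H\in(0,1)\).
The coefficients and the Hurst parameters of the two equations may differ.
The natural candidate for an optimizer is the \emph{synchronous coupling}, which uses the same \(W\) in both.

\citet{jl25} proved that this coupling attains \(\AW_2\) for \(H>1/2\) and autonomous \(C^2\) coefficients.
In \citet{jl26}, they extended the result to submodular costs and to all \(H\in(0,1)\), for \(b\in C^1_b\) and \(\sigma\in C^2_b\), under the additional commutator condition
\begin{equation}\label{eqn-comm}
\sigma\partial_xb-b\partial_x\sigma-\partial_t\sigma\geq0\qquad\text{if }H<1/2.
\end{equation}
For additive noise, \eqref{eqn-comm} excludes all mean reversion, and with it the fractional Ornstein--Uhlenbeck process used in rough volatility models \citep{gjr18}.
One would like to remove \eqref{eqn-comm} altogether.
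We show that this is impossible, and we find the exact condition that replaces it.

It is convenient to write \eqref{eqn-sde} in Lamperti form:
\begin{equation}\label{eqn-lamperti}
X(t)=\varphi(t,Y(t)),\qquad Y(t)=y_0+\int_0^ta(s,Y(s))\md s+B_H(t).
\end{equation}
Here \(\varphi(t,\cdot)\) is the inverse of \(\ell(t,x)=\int_0^x\md z/\sigma(t,z)\), and \(a(t,\ell(t,x))=\partial_t\ell(t,x)+(b/\sigma)(t,x)\).
For regular coefficients, \eqref{eqn-lamperti} gives the Doss--Sussmann solution of \eqref{eqn-sde}, which is the Young solution if \(H>1/2\) and the Stratonovich solution if \(H=1/2\).
We take \eqref{eqn-lamperti} as the definition in general.

\begin{asmp}\label{asmp}
\begin{enumerate}[(a)]
\item \(\varphi\) is continuous and \(C^1\) in \(y\), with \(0<m\leq\partial_y\varphi\leq M<\infty\).
\item \(a\) is Borel, and \(|a(t,y)|\leq L(1+|y|)\).
\end{enumerate}
\end{asmp}
This holds if \(b\) is Borel of linear growth and \(\sigma\) is continuous, bounded and bounded away from zero, with \(\partial_t\sigma\) bounded.

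To see the obstruction, take \(a(y)=-\lambda y\).
An impulse of \(W\) at time \(s\) moves \(Y(t)\) by
\begin{equation}\label{eqn-kl}
k_H^\lambda(t,s):=k_H(t,s)-\lambda\int_s^t\me^{-\lambda(t-r)}k_H(r,s)\md r.
\end{equation}
If \(H<1/2\), then \(k_H(\cdot,s)\) starts with a spike and decays.
The drift reacts to the spike, and a strong reaction leaves \(Y\) lower than it would have been without the impulse.
The critical strength is
\begin{equation}\label{eqn-kappa}
\kappa_H:=\max\Big\{\lambda\geq0:\ \int_s^1\big(\me^{\lambda(r-s)}-1\big)|\partial_rk_H(r,s)|\md r\leq k_H(1,s)\ \text{ for all }s\in(0,1)\Big\}.
\end{equation}
We prove that \(\log\frac{2}{1-2H}\leq\kappa_H<\infty\), and that the lower bound is asymptotically exact as \(H\uparrow1/2\).

We call a cost \(c\) on pairs of continuous paths \emph{admissible} if it is continuous, has polynomial growth, and is submodular:
\[c(x,y)+c(x',y')\leq c(x,y')+c(x',y)\qquad\text{whenever }x\leq x'\text{ and }y\leq y'\text{ pointwise}.\]
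An example is \(\int_0^T|x(t)-y(t)|^p\md t\) with \(p\geq1\).
Under Assumption~\ref{asmp}, equation \eqref{eqn-lamperti} has a strong solution, constructed in Proposition~\ref{prop-constr}.
It is the only solution if \(H\leq1/2\), or if \(a\) is Lipschitz in \(y\), among other cases (Remark~\ref{rmk-uniq}).
Where uniqueness is not known, we always mean this solution.

\begin{thm}\label{thm-suff}
Let \(X_1\) and \(X_2\) solve equations of the form \eqref{eqn-lamperti} under Assumption~\ref{asmp}.
Suppose that each of the two equations satisfies
\begin{equation}\label{eqn-cond}
H\geq1/2,\qquad\text{or}\qquad y\mapsto a(t,y)+\frac{\kappa_H}{T}\,y\ \text{ is non-decreasing for all }t.
\end{equation}
Then the synchronous coupling is an optimal bicausal coupling for every admissible cost.

Suppose further that, for each equation and each \(R\), there is \(\lambda\geq0\) such that \(a(t,y)+\lambda y\) is non-decreasing in \(y\in[-R,R]\) for all \(t\); this is automatic if \(H<1/2\).
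Then the synchronous coupling is the unique optimizer of \(\AW_2(X_1,X_2)\).
\end{thm}

For differentiable coefficients and \(H<1/2\), condition \eqref{eqn-cond} reads
\[\sigma\partial_xb-b\partial_x\sigma-\partial_t\sigma\geq-\frac{\kappa_H}{T}\,\sigma,\]
which is strictly weaker than \eqref{eqn-comm}.
Our second result shows that no autonomous drift can be added to this class.

\begin{thm}\label{thm-nec}
Let \(H<1/2\), and let \(X\) solve \eqref{eqn-lamperti} under Assumption~\ref{asmp} with \(a=a(y)\).
The following statements are equivalent:
\begin{enumerate}[(i)]
\item \(a(y)+\kappa_Hy/T\) agrees almost everywhere with a non-decreasing function.
\item The synchronous coupling between \(X\) and any process covered by Theorem~\ref{thm-suff} is optimal for every admissible cost.
\item The synchronous coupling attains \(\AW_2(X,V)\) for every diffusion
\begin{equation}\label{eqn-test}
V(t)=\int_0^t\bar b(s,V(s))\md s+W(t),\qquad\bar b\in C_b^\infty([0,T]\times\bbR).
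\end{equation}
\end{enumerate}
\end{thm}

The constant \(\kappa_H\) is already sharp for pairs of linear autonomous equations with the same Hurst parameter, see Proposition~\ref{prop-counter}.

A drift with a downward jump, such as \(a(y)=-\operatorname{sign}(y)\), violates (i) for every \(T\).
Our last result shows that two such equations are nevertheless optimally coupled by the synchronous coupling on a short horizon.
We write \(\cC^\alpha\) for the Besov space \(B^\alpha_{\infty,\infty}(\bbR)\).
For \(\alpha<0\) it contains all bounded Borel functions.

\begin{thm}\label{thm-short}
For \(i=1,2\), let \(H_i<1/2\), \(\alpha_i\in(1-\frac1{2H_i},0)\) and \(a_i\in L^\infty([0,1];\cC^{\alpha_i})\), and let \(\varphi_i\) satisfy Assumption~\ref{asmp}(a).
There is \(T_0>0\), depending only on \(H_i,\alpha_i,m_i,M_i\) and the norms of \(a_i\), such that for \(T\leq T_0\) the synchronous coupling is the unique optimizer of \(\AW_2(X_1,X_2)\).
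\end{thm}

We note what these results leave open.
Theorem~\ref{thm-nec} characterizes optimality against all partners; a particular pair can be synchronously optimal beyond the threshold (Remark~\ref{rmk-pair}).
When the synchronous coupling fails, we do not identify the optimizer.

\subsection{Related literature}
For Brownian SDEs, synchronous optimality was proved by \citet{bt19} through stochastic control, and by \citet{bkr22} and \citet{hr24} through monotone discretizations, including for irregular coefficients.
The discrete-time counterpart goes back to \citet{ruschendorf85}.
The closest works to ours are \citet{jl25,jl26}.
From the first we take the transfer of the problem to the driving Brownian motions and the use of the Lamperti transform.
The second deduces optimality from the monotone dependence of a Wong--Zakai scheme on the Brownian increments.
Our Proposition~\ref{prop-suff} is an abstract form of that argument, with conditional expectations in place of a scheme.
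To our knowledge, its converse (Proposition~\ref{prop-nec}), the threshold \(\kappa_H\), and Theorem~\ref{thm-short} are new.

For irregular drifts we rely on known techniques.
The construction of solutions by monotone approximation is that of \citet{gp93} and \citet{no02}.
The density estimate follows the method of \citet{fp10} and \citet{dr14}.
The range \(\alpha>1-\frac1{2H}\) was found by \citet{cg16}.
Our estimates in this range use the stochastic sewing lemma of \citet{le20} in the manner of \citet{gg25}, and the John--Nirenberg inequality as in \citet{le22}.

\subsection{Outline}
Section~\ref{sec-pre} collects facts on bicausal couplings and on the kernel \(k_H\).
Section~\ref{sec-incr} shows that synchronous optimality against all diffusions is equivalent to monotone dependence on the noise.
Section~\ref{sec-ou} treats linear equations and identifies \(\kappa_H\).
The three theorems are proved in Section~\ref{sec-fsde}, and two technical estimates are proved in Section~\ref{sec-est}.

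\section{Preliminaries}\label{sec-pre}
\subsection{Notations}
We write \(\cX=C([0,T];\bbR)\), with norm \(\|\cdot\|_\infty\).
The completed filtration of \(W\) is \((\cF_t)\), and \(E_s=E[\,\cdot\,|\cF_s]\).
We regard \(\cF_T\)-measurable random variables as functionals \(F=F(W)\).
The Malliavin derivative is denoted by \(D\) and its domain in \(L^2\) by \(\bbD^{1,2}\), see \citet{nualart06}.
The letter \(C\) denotes constants that may change from line to line.

Let \(P_\delta\) be convolution with the centered Gaussian law of standard deviation \(\delta\).
For \(\alpha<0\), we use the norm \(\|f\|_\alpha=\sup_{\delta\leq1}\delta^{-\alpha}\|P_\delta f\|_\infty\) on \(\cC^\alpha\), with a further supremum over time if \(f\) depends on time.
It satisfies \(\|\partial_yf\|_{\alpha-1}\leq C\|f\|_\alpha\).

\subsection{Adapted Wasserstein distance}
A coupling of \(X_1\) and \(X_2\) is \emph{bicausal} if, for every \(t\), the whole path of \(X_1\) is conditionally independent of \(X_2|_{[0,t]}\) given \(X_1|_{[0,t]}\), and likewise with the indices exchanged.
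Suppose that \(X_i=X_i(W_i)\) generates the same completed filtration as a Brownian motion \(W_i\).
Bicausality then says that the increments of each \(W_i\) after \(t\) are independent of
\[\cG_t=\sigma(W_1(s),W_2(s):s\leq t).\]
In other words, \(W_1\) and \(W_2\) are both \((\cG_t)\)-Brownian motions.
This is the transfer principle of \citet{jl25}.

We denote the set of laws of such pairs \((W_1,W_2)\) by \(\Pi_\bc\).
Under \(\pi\in\Pi_\bc\) we have \(\md[W_1,W_2](s)=\rho(s)\md s\), with \(\rho\) predictable and \(|\rho|\leq1\).
The coupling is synchronous if and only if \(\rho=1\) almost everywhere.
For \(F_1,F_2\in L^2\), we set
\[\cD_\pi(F_1,F_2):=E[F_1(W)F_2(W)]-E_\pi[F_1(W_1)F_2(W_2)].\]
This bilinear form is continuous on \(L^2\times L^2\).
The quadratic cost of \(\pi\) exceeds that of the synchronous coupling by
\begin{equation}\label{eqn-excess}
2\int_0^T\cD_\pi(X_1(t),X_2(t))\md t.
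\end{equation}

\subsection{Canonical representation of fractional Brownian motion}
For \(0<s<t\), let
\begin{equation}\label{eqn-k}
k_H(t,s)=\Big(\frac ts\Big)^{H-1/2}(t-s)^{H-1/2}-\Big(H-\frac12\Big)s^{1/2-H}\int_s^tr^{H-3/2}(r-s)^{H-1/2}\md r,
\end{equation}
and let \(k_H(t,s)=0\) for \(t\leq s\).
Then \(B_H\) is a positive multiple of a standard fractional Brownian motion, and it generates \((\cF_t)\) \citep{nvv99}.
The multiple can be absorbed in \(\sigma\) and does not affect \(\kappa_H\).
We drop the index \(H\) when it is clear.

The kernel is homogeneous of degree \(H-1/2\), and
\begin{equation}\label{eqn-dk}
\partial_tk(t,s)=\Big(H-\frac12\Big)\Big(\frac ts\Big)^{H-1/2}(t-s)^{H-3/2}.
\end{equation}
Hence \(k(t,s)-(t-s)^{H-1/2}\) is non-decreasing in \(t>s\), and it vanishes as \(t\downarrow s\).
In particular, \(k(t,s)\geq(t-s)^{H-1/2}\), and
\begin{equation}\label{eqn-lnd}
B(t)-E_sB(t)\text{ is Gaussian, independent of }\cF_s,\text{ with variance at least }\frac{(t-s)^{2H}}{2H}.
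\end{equation}
For \(H<1/2\), we write \(q=1/2-H\) and record that
\begin{equation}\label{eqn-kb}
k(t,s)\geq(t-s)^{-q},\qquad0<-\partial_tk(t,s)\leq q(t-s)^{-q-1}.
\end{equation}

\section{Increasing Wiener functionals}\label{sec-incr}
\begin{defn}
A functional \(F\) is \emph{increasing} if \(F(W+\int_0^\cdot h(s)\md s)\geq F(W)\) almost surely for every bounded Borel function \(h\geq0\).
A process \(X\) is increasing if \(X(t)\) is an increasing functional for every \(t\).
\end{defn}
The term refers to the dependence on the noise, and not on time.
By the Cameron--Martin theorem, the definition does not depend on the version of \(F\), and a limit in probability of increasing functionals is increasing.

Throughout this section, \(\xi=(\xi_1,\dots,\xi_N)\) denotes the increments of \(W\) over the \(N=2^n\) dyadic subintervals of \([0,T]\).

\subsection{Sufficiency}
\begin{prop}\label{prop-suff}
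Let \(X_1\) and \(X_2\) be increasing and belong to \(L^p(\Omega;\cX)\) for all \(p<\infty\).
Then, for every admissible \(c\) and every \(\pi\in\Pi_\bc\),
\[E_\pi[c(X_1(W_1),X_2(W_2))]\geq E[c(X_1(W),X_2(W))].\]
\end{prop}
\begin{proof}
Write \(E[X_i|\xi]=f_i(\xi)\), with \(f_i:\bbR^N\to\cX\).
A shift by a dyadic step function \(h\geq0\) adds a vector \(v\geq0\) to \(\xi\) and leaves the Brownian bridges between the grid points unchanged.
Since these bridges are independent of \(\xi\), for each \(v\geq0\) we have \(f_i(z+v)\geq f_i(z)\) for almost every \(z\).
Therefore
\[\Phi_i(z):=E\big[f_i\big(\me^{-\eps}z+\sqrt{1-\me^{-2\eps}}\,\xi\big)\big]\]
is continuous and non-decreasing in each coordinate.
Moreover, \(\Phi_i(\xi)\to X_i\) in \(L^p(\Omega;\cX)\) as \(\eps\to0\) and then \(n\to\infty\).
The marginals of \(\pi\) are fixed, so both sides of the inequality pass to this limit.
We may thus assume \(X_i=\Phi_i(\xi)\).

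Let \(\xi^1\) and \(\xi^2\) be the increments of \(W_1\) and \(W_2\), and put
\[\zeta^j=(\xi^2_1,\dots,\xi^2_j,\xi^1_{j+1},\dots,\xi^1_N),\qquad J_j=E_\pi[c(\Phi_1(\xi^1),\Phi_2(\zeta^j))].\]
Each \(\zeta^j\) has the law of \(\xi\), and we must show \(J_N\geq J_0\).
Condition on \(\cG_{(j-1)T/N}\) and on \((\xi^1_{j+1},\dots,\xi^1_N)\).
The latter vector is independent of \(\cG_{jT/N}\), so \(\xi^1_j\) and \(\xi^2_j\) both have conditional law \(\mathcal N(0,T/N)\).
The costs in \(J_j\) and \(J_{j-1}\) become \(\gamma(\xi^1_j,\xi^2_j)\) and \(\gamma(\xi^1_j,\xi^1_j)\), where \(\gamma\) is continuous and submodular on \(\bbR^2\).
Also, \(|\gamma|\) is bounded by a sum of integrable functions of one variable.
For such a function, the comonotone coupling minimizes the expectation among all couplings with given marginals \citep{css76}.
Hence \(J_j\geq J_{j-1}\).
\end{proof}

For differentiable functionals, the same interpolation gives an identity.
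It plays the role of the verification arguments of \citet{bt19} and \citet{jl25}.
Under \(\pi\in\Pi_\bc\), let
\[W^s(t)=W_2(t\wedge s)+W_1(t)-W_1(t\wedge s).\]
For each \(s\), this is a \((\cG_t)\)-Brownian motion.

\begin{prop}\label{prop-id}
For \(F_1,F_2\in\bbD^{1,2}\) and \(\pi\in\Pi_\bc\),
\[\cD_\pi(F_1,F_2)=\int_0^TE_\pi\big[(1-\rho(s))\,(D_sF_1)(W_1)\,(D_sF_2)(W^s)\big]\md s.\]
\end{prop}
\begin{proof}
Both sides are bilinear and continuous on \(\bbD^{1,2}\times\bbD^{1,2}\), because \(W_1\) and \(W^s\) are Brownian motions.
By density, we may take \(F_i=\exp(\int_0^Th_i\md W-\frac12\int_0^Th_i^2\md s)\) with \(h_i\) deterministic and bounded.
Then \(D_sF_i=h_i(s)F_i\).
Let \(Z_i\) be the stochastic exponential of \(\int h_i\md W_i\).
We have
\[E_\pi[F_1(W_1)F_2(W^s)|\cG_s]=Z_1(s)Z_2(s)\exp\Big(\int_s^Th_1h_2\md r\Big).\]
Denote the expectation of this expression by \(u(s)\).
Then \(\cD_\pi(F_1,F_2)=u(0)-u(T)\), and It\^o's formula gives
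\[u'(s)=-h_1(s)h_2(s)E_\pi[(1-\rho(s))F_1(W_1)F_2(W^s)].\qedhere\]
\end{proof}

\subsection{Necessity}
\begin{prop}\label{prop-nec}
Let \(X\in L^2(\Omega;\cX)\) be adapted.
Suppose that
\begin{equation}\label{eqn-cone}
\int_0^T\cD_\pi(X(t),V(t))\md t\geq0\qquad\text{for all }\pi\in\Pi_\bc
\end{equation}
holds for every diffusion \(V\) of the form \eqref{eqn-test}.
Then \(X\) is increasing.
\end{prop}
The idea is to use diffusions that forget a given increment of \(W\) unless the later increments stay in a prescribed box.
\begin{proof}
Let \(\cV\) be the set of \(V\in L^2([0,T]\times\Omega)\) satisfying \eqref{eqn-cone}.
It is a closed cone.

\emph{Step 1: processes with monotone jumps.}
Fix \(0<t_1<\dots<t_J<T\) and non-decreasing Lipschitz maps \(\psi_1,\dots,\psi_J\).
Let \(V\) start at \(0\), follow the increments of \(W\) between the times \(t_j\), and jump according to \(V(t_j)=\psi_j(V(t_j-))\).
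We claim that \(V\in\cV\).

By locally uniform approximation with bounded Lipschitz constants, we may assume that \(\psi_j\) is smooth, \(\psi_j'>0\), and \(\psi_j'=1\) outside a compact set.
Define \(v_j\in C_b^\infty([0,1]\times\bbR)\) by
\[v_j\big(u,(1-u)x+u\psi_j(x)\big)=\psi_j(x)-x.\]
The time-one map of this vector field is \(\psi_j\).
Take a smooth non-decreasing \(\chi\) with \(\chi=0\) on \((-\infty,0]\) and \(\chi=1\) on \([1,\infty)\).
Let \(V_\eps\) solve \eqref{eqn-test} with
\[\bar b_\eps(t,x)=\sum_{j}\frac1\eps\,\chi'\Big(\frac{t-t_j}\eps\Big)\,v_j\Big(\chi\Big(\frac{t-t_j}\eps\Big),x\Big).\]
The time integrals of \(\sup_x|\bar b_\eps|\) and \(\sup_x|\partial_x\bar b_\eps|\) are bounded uniformly in \(\eps\).
By Gronwall's inequality, \(|V_\eps(t_j+\eps)-\psi_j(V_\eps(t_j))|\) is at most \(C\) times the oscillation of \(W\) on \([t_j,t_j+\eps]\).
Thus \(V_\eps(t)\to V(t)\) for \(t\notin\{t_1,\dots,t_J\}\).
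Since \(|V_\eps|\leq C+\|W\|_\infty\), the claim follows.

\emph{Step 2: reduction to one time.}
Fix a dyadic point \(t\) of \((0,T)\), and put \(F=X(t)\).
Let \(G=V(t)\), where \(V\) is as in Step~1 with \(t_J=t\).
Replace \(\psi_J\) by \(K\psi_J\), and add a jump to zero at time \(t+\delta\).
Dividing the resulting process by \(K\) and letting \(K\to\infty\) shows that \(G\1_{[t,t+\delta)}\in\cV\).
Dividing by \(\delta\) and letting \(\delta\to0\), we obtain
\begin{equation}\label{eqn-FG}
\cD_\pi(F,G)\geq0\qquad\text{for all }\pi\in\Pi_\bc.
\end{equation}

\emph{Step 3: isolating an increment.}
Fix \(0\leq s<s'\leq t\) and \(A\in\cF_s\), and put \(\zeta=W(s')-W(s)\).
Let \(\pi\) be the law of \((W,W')\), where \(\md W'=(1-2\cdot\1_A\1_{(s,s']})\md W\).
Let \(V\) make the jump \(x\mapsto\eps x\) at time \(s'\).
At finitely many times \(r_j\in(s',t]\), let it jump to the nearest point of an interval \([l_j,u_j]\), which may be unbounded.
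Then \(G=\Lambda(\eps W(s'))\), where the random function \(\Lambda\) is \(1\)-Lipschitz and depends only on the increments of \(W\) after \(s'\).
Almost surely, \(\Lambda\) is differentiable at \(0\), with
\[\Lambda'(0)=\1_\Gamma,\qquad\Gamma=\{l_j<W(r_j)-W(s')\leq u_j\text{ for all }j\}.\]
Consequently, \((G(W)-G(W'))/(2\eps)\) is bounded by \(|\zeta|\) and converges to \(\zeta\1_A\1_\Gamma\) as \(\eps\to0\).
By \eqref{eqn-FG}, \(E[F\zeta\1_{A\cap\Gamma}]\geq0\).

We now apply the monotone class theorem and integrate out the increments after \(t\).
This gives
\begin{equation}\label{eqn-ibp}
E[F\zeta\Psi]\geq0
\end{equation}
for every bounded \(\Psi\geq0\) that depends only on the increments of \(W\) outside \((s,s']\).
The same holds, with equality, if \(t\leq s<s'\).

\emph{Step 4: monotonicity.}
Take a dyadic grid containing \(t\), and write \(E[F|\xi]=f(\xi)\).
Fix \(j\) and a non-negative \(\psi\in C_c^\infty(\bbR^N)\).
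Split the \(j\)-th interval into \(K\) equal parts, with increments \(\zeta_1,\dots,\zeta_K\), and let \(e_j\) be the \(j\)-th unit vector.
Then \eqref{eqn-ibp} applies to \(\zeta_l\) and \(\Psi=\psi(\xi-\zeta_le_j)\).
By Taylor's formula,
\[\sum_{l=1}^K\zeta_l\,\psi(\xi-\zeta_le_j)\longrightarrow\xi_j\psi(\xi)-\frac TN\partial_j\psi(\xi)\qquad\text{in }L^2\text{ as }K\to\infty.\]
If \(p\) denotes the density of \(\xi\), it follows that \(-\int f\,\partial_j(\psi p)\md z\geq0\).
Thus all distributional partial derivatives of \(f\) are non-negative, and \(f(\xi)\) is increasing.
Refining the grid shows that \(X(t)\) is increasing.
The remaining times follow by continuity.
\end{proof}

\section{Fractional Ornstein--Uhlenbeck processes}\label{sec-ou}
For \(g\in L^1([0,T])\) and \(\lambda\in\bbR\), we write \(g^\lambda(t)=g(t)-\lambda\int_0^t\me^{-\lambda(t-r)}g(r)\md r\).
This is the solution of \(u=g-\lambda\int_0^\cdot u\), and the notation agrees with \eqref{eqn-kl}.
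More generally, for \(f\in L^1([0,T])\),
\begin{equation}\label{eqn-voc}
u(t)=g(t)+\int_0^tf(r)\md r\quad\Longrightarrow\quad u(t)=g^\lambda(t)+\int_0^t\me^{-\lambda(t-r)}\big(f(r)+\lambda u(r)\big)\md r.
\end{equation}

\begin{lem}\label{lem-lin}
Let \(\beta\) be bounded and Borel, and let \(u(t)=g(t)+\int_0^t\beta(r)u(r)\md r\).
\begin{enumerate}[(i)]
\item If \(\beta\geq-\lambda\) and \(g^\lambda\geq0\), then \(u\geq g^\lambda\).
\item If \(H<1/2\) and \(g=k(\cdot,s)\), then for \(t>s\), with \(A(t)=\int_s^t\beta(r)\md r\),
\begin{equation}\label{eqn-resp}
u(t)=\me^{A(t)}\Big(k(t,s)-\int_s^t\big(\me^{-A(r)}-1\big)|\partial_rk(r,s)|\md r\Big).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eqn-voc}, \(u\) solves a Volterra equation with source \(g^\lambda\) and bounded kernel \(\me^{-\lambda(t-r)}(\beta(r)+\lambda)\geq0\).
Its Neumann series gives (i).
For (ii), both \(\me^{-A}u\) and the bracket in \eqref{eqn-resp} have derivative \(\me^{-A(t)}\partial_tk(t,s)\) on \((s,T]\).
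Their difference tends to \(0\) as \(t\downarrow s\).
\end{proof}

\begin{prop}\label{prop-kappa}
Let \(\lambda\geq0\).
\begin{enumerate}[(i)]
\item If \(H\geq1/2\), or if \(H<1/2\) and \(\lambda T\leq\kappa_H\), then \(k^\lambda(t,s)>0\) for \(0<s<t<T\).
\item If \(H<1/2\) and \(\lambda T>\kappa_H\), then \(k^\lambda(T,s)<0\) for some \(s\in(0,T)\).
\item For \(H<1/2\), we have \(\log(1/q)\leq\kappa_H<\infty\). Moreover, \(\kappa_H/\log(1/q)\to1\) as \(H\uparrow1/2\).
\end{enumerate}
\end{prop}
\begin{proof}
If \(H\geq1/2\), integration by parts and \eqref{eqn-dk} give
\[k^\lambda(t,s)=\me^{-\lambda(t-s)}k(s+,s)+\int_s^t\me^{-\lambda(t-r)}\partial_rk(r,s)\md r>0.\]
Now let \(H<1/2\).
By homogeneity, we may take \(T=1\).
Formula \eqref{eqn-resp} with \(\beta=-\lambda\) reads
\[\me^{\lambda(t-s)}k^\lambda(t,s)=k(t,s)-\int_s^t\big(\me^{\lambda(r-s)}-1\big)|\partial_rk(r,s)|\md r.\]
The right side is strictly decreasing in \(t\).
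It is also continuous and decreasing in \(\lambda\), and tends to \(-\infty\) as \(\lambda\to\infty\).
Hence the set in \eqref{eqn-kappa} is a compact interval containing \(0\), and (i) and (ii) follow.

Denote the integral in \eqref{eqn-kappa} by \(I(\lambda,s)\).
By \eqref{eqn-kb} and the bound \(\me^{\lambda u}-1\leq u(\me^\lambda-1)\) on \([0,1]\), we have \(I(\lambda,s)\leq q(\me^\lambda-1)/(1-q)\).
For \(\lambda=\log(1/q)\), this bound equals \(1\leq k(1,s)\).
Thus \(\kappa_H\geq\log(1/q)\).

Finally, fix \(s\in(0,1)\) and \(\theta>1/(1-s)\).
By \eqref{eqn-dk}, \(I(\lambda,s)\geq qs^q\int_0^{1-s}(\me^{\lambda u}-1)\md u\).
Therefore \(I(\theta\log(1/q),s)\to\infty\) as \(q\to0\), while \(k(1,s)\to1\).
So \(\limsup_{q\to0}\kappa_H/\log(1/q)\leq\theta\), and \(\theta\) can be taken arbitrarily close to \(1\).
\end{proof}

Let \(Z^\lambda(t)=\int_0^tk^\lambda(t,s)\md W(s)\) be the solution of \(\md Z=-\lambda Z\md t+\md B_H\), \(Z(0)=0\).
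By It\^o's isometry,
\begin{equation}\label{eqn-gauss}
\int_0^T\cD_\pi(Z^\lambda(t),Z^{\lambda'}(t))\md t=\int_0^TE_\pi[1-\rho(s)]\int_s^Tk^\lambda(t,s)k^{\lambda'}(t,s)\md t\md s.
\end{equation}
So the optimal correlation is the sign of the inner integral, as in the Gaussian formula of \citet{jl25}.
The fractional Ornstein--Uhlenbeck example in Section~4.1 of that paper takes the kernels to be non-negative.
By Proposition~\ref{prop-kappa}, this requires \(\lambda T\leq\kappa_H\) when \(H<1/2\), and beyond this value the sign matters.

\begin{prop}\label{prop-counter}
Let \(H<1/2\) and \(\lambda T>\kappa_H\).
For all large \(\mu\), the synchronous coupling does not attain \(\AW_2(Z^\lambda,Z^{-\mu})\).
\end{prop}
\begin{proof}
By Proposition~\ref{prop-kappa}(ii) and continuity, there are \(0<s_0<s_1<t_1<T\) and \(c_0>0\) such that \(k^\lambda\leq-c_0\) on \([t_1,T]\times[s_0,s_1]\).
Let \(s\in[s_0,s_1]\), and put
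\[G(t)=\int_s^tk^{-\mu}(r,s)\md r=\int_s^t\me^{\mu(t-r)}k(r,s)\md r.\]
We have \(k^\lambda\leq k\) and \(k^{-\mu}=k+\mu G>0\).
With \(\eps=(T-t_1)/2\), we also have \(G(T)\geq c_1\me^{\mu(t_1-s+\eps)}\), by restricting the last integral to \([s,s+\eps]\).
Therefore
\[\int_s^Tk^\lambda k^{-\mu}\md t\leq\int_s^{t_1}k\,(k+\mu G)\md t-c_0\big(G(T)-G(t_1)\big)\leq\me^{\mu(t_1-s)}\big(C(1+\mu)-c_0c_1\me^{\mu\eps}\big),\]
where \(C\) and \(c_1>0\) do not depend on \(s\) or \(\mu\).
This is negative for large \(\mu\).
Taking \(\rho=-1\) on \([s_0,s_1]\) and \(\rho=1\) elsewhere makes \eqref{eqn-gauss} negative.
\end{proof}

\begin{rmk}\label{rmk-pair}
If \(\lambda,\lambda'\geq0\) and the Hurst parameters agree, the synchronous coupling attains \(\AW_2(Z^\lambda,Z^{\lambda'})\) for every \(T\).
Indeed, let \(z\) solve \(z'+(\lambda+\lambda')z+\lambda\lambda'\int_s^\cdot z=k(\cdot,s)\) with \(z(s)=0\).
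Then \(k^\lambda(\cdot,s)=z'+\lambda'z\) and \(k^{\lambda'}(\cdot,s)=z'+\lambda z\).
The inner integral in \eqref{eqn-gauss} equals \(\int_s^T((z')^2+\lambda\lambda'z^2)\md t+\frac12(\lambda+\lambda')z(T)^2\geq0\).
\end{rmk}

\section{Fractional SDEs}\label{sec-fsde}
We call a drift \(a\) \emph{regular} if it is bounded, Borel, and \(C^1\) in \(y\) with bounded derivative.
For such a drift, Picard iteration shows that \(Y(t)\in\bbD^{1,2}\) and
\begin{equation}\label{eqn-mall}
D_sY(t)=k(t,s)+\int_s^t\partial_ya(r,Y(r))D_sY(r)\md r,\qquad D_sX(t)=\partial_y\varphi(t,Y(t))D_sY(t).
\end{equation}
To pass to Borel drifts, we use the following lemma, which is proved in Section~\ref{sec-est}.

\begin{lem}\label{lem-dens}
Let \(U(t)=\gamma(t)+\int_0^t\beta(s)\md s+B(t)\), where \(\gamma\) is deterministic and \(\beta\) is progressively measurable with \(\sup_sE|\beta(s)|\leq K\).
For \(t>0\) and \(\eps>0\), there is \(\delta=\delta(H,t,K,\eps)>0\) such that \(P(U(t)\in S)\leq\eps\) for every Borel set \(S\) of Lebesgue measure at most \(\delta\).
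\end{lem}

\subsection{Measurable drift}
\begin{prop}\label{prop-constr}
Under Assumption~\ref{asmp}, equation \eqref{eqn-lamperti} has a strong solution, and \(X\) generates \((\cF_t)\).
Moreover, there are regular drifts \(a_n\), with solutions \(Y_n\), such that:
\begin{enumerate}[(i)]
\item \(\|Y_n\|_\infty\leq C(1+\|B\|_\infty)\), and \(Y_n\to Y\) in \(L^p(\Omega;\cX)\) for all \(p<\infty\);
\item if \(\lambda\geq0\), \(R\in(0,\infty]\), and \(a(t,y)+\lambda y\) is non-decreasing in \(|y|\leq R+2\) for all \(t\), then \(\partial_ya_n\geq-\lambda\) for \(|y|<R\).
\end{enumerate}
\end{prop}
\begin{proof}
Let \(f_j(t,\cdot)\) be the mollification of \(y\mapsto a(t,(-j)\vee y\wedge j)\) by a non-negative bump supported in \([-1/j,1/j]\).
Put \(f_{n,l}=\min_{n\leq j\leq l}f_j\).
These drifts are bounded and Lipschitz in \(y\), and they have uniform linear growth.
Let \(Y_{n,l}\) be the corresponding solutions.
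By Gronwall's inequality, both \(\|Y_{n,l}\|_\infty\) and the Lipschitz constant of \(Y_{n,l}-B\) are at most \(C(1+\|B\|_\infty)\).
By the comparison theorem for ODEs, \(Y_{n,l}\) is non-increasing in \(l\) and non-decreasing in \(n\).
Hence \(Y=\lim_n\lim_lY_{n,l}\) exists, and by equicontinuity both limits hold in \(L^p(\Omega;\cX)\).

Choose \(l(n)\) such that \(Y_{n,l(n)}\) is within \(1/n\) of \(\lim_lY_{n,l}\) in \(L^n(\Omega;\cX)\).
Let \(a_n\) be a mollification of \(f_{n,l(n)}\), at a scale below \(1\) so small that the drift and the solution both change by at most \(1/n\).
Then (i) holds.
Truncation, mollification and minima preserve the one-sided bound, and each mollification shortens the interval by at most \(1\) on each side.
This gives (ii).

Fix \(t>0\).
We have \(a_n(t,\cdot)\to a(t,\cdot)\) almost everywhere.
By Lemma~\ref{lem-dens}, the laws of \(Y_n(t)\), and hence that of \(Y(t)\), are uniformly absolutely continuous.
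By the theorems of Egorov and Lusin, there is a compact set on which \(a(t,\cdot)\) is continuous and \(a_n(t,\cdot)\) converges uniformly, and which carries each of these laws up to an arbitrarily small mass.
Thus \(a_n(t,Y_n(t))\to a(t,Y(t))\) in probability.
By dominated convergence, \(Y\) solves \eqref{eqn-lamperti}.
Finally, \(X\) and \(Y\) generate the same filtration, and \(B=Y-y_0-\int_0^\cdot a(s,Y(s))\md s\) is adapted to it.
\end{proof}

\begin{rmk}\label{rmk-uniq}
For \(H\leq1/2\) and \(a\) as in Assumption~\ref{asmp}, \citet{no02} prove that the solution is unique, both pathwise and in law.
They construct its law by Girsanov's theorem, so this law is equivalent to that of \(y_0+B\).
For \(H>1/2\), uniqueness is known for bounded drifts that are H\"older in \(y\) of order greater than \(1-\frac1{2H}\) \citep{cg16,gg25}, and for bounded autonomous Borel drifts if \(H<(\sqrt5+1)/4\) \citep{bll26}.
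\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm-suff}]
Consider one of the two equations, with \(a_n\) and \(Y_n\) as above.
Put \(\lambda=\kappa_H/T\) if \(H<1/2\), and \(\lambda=\|\partial_ya_n\|_\infty\) otherwise.
Then \(\partial_ya_n\geq-\lambda\), and \(k^\lambda\geq0\) by Proposition~\ref{prop-kappa}.
For bounded \(h\geq0\), the difference \(u=Y_n(W+\int_0^\cdot h)-Y_n(W)\) solves
\[u(t)=g(t)+\int_0^t\beta(r)u(r)\md r,\qquad g(t)=\int_0^tk(t,s)h(s)\md s,\]
where \(\beta\geq-\lambda\) is a difference quotient of \(a_n\).
Since \(g^\lambda(t)=\int_0^tk^\lambda(t,s)h(s)\md s\geq0\), Lemma~\ref{lem-lin}(i) gives \(u\geq0\).
Hence \(Y_n\), \(Y\) and \(X\) are increasing, and optimality follows from Proposition~\ref{prop-suff}.

We turn to uniqueness.
By \eqref{eqn-mall} and Lemma~\ref{lem-lin}(i), \(D_sY_n(t)\geq0\).
Let \(\Omega_R=\{\|B\|_\infty\leq R\}\).
By Proposition~\ref{prop-constr}, on \(\Omega_R\) we have \(\partial_ya_n(r,Y_n(r))\geq-\lambda_R\), with \(\lambda_R\geq0\) independent of \(n\).
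For \(H<1/2\), we take \(\lambda_R=\kappa_H/T\).
The same lemma gives \(D_sY_n(t)\geq k^{\lambda_R}(t,s)\1_{\Omega_R}\).
We apply Proposition~\ref{prop-id} to the approximations of both equations and let \(n\to\infty\):
\[\cD_\pi(X_1(t),X_2(t))\geq m_1m_2\int_0^tk_{H_1}^{\lambda_{1,R}}(t,s)\,k_{H_2}^{\lambda_{2,R}}(t,s)\,E_\pi\big[(1-\rho(s))\1_{\Omega_{1,R}}(W_1)\1_{\Omega_{2,R}}(W^s)\big]\md s.\]
Both kernels are positive for \(0<s<t<T\).
If \(\pi\) is optimal, then \eqref{eqn-excess} vanishes, and so does the last expectation for almost every \(s\).
Letting \(R\to\infty\) along the integers gives \(\rho=1\).
\end{proof}

\subsection{Sharpness of the threshold}
\begin{prop}\label{prop-sharp}
In the setting of Theorem~\ref{thm-nec}, suppose that \(Y\) is increasing.
Then \(a(y)+\kappa_Hy/T\) agrees almost everywhere with a non-decreasing function.
\end{prop}
We steer \(Y\) to a level where the drift is too steep, and show that an impulse of the noise then lowers \(Y(T)\).
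A fast oscillation of the path replaces the Borel drift by a continuous average.
\begin{proof}
Suppose that the conclusion fails.
Then \(a(y)+\lambda y\) also fails to be almost everywhere non-decreasing for some \(\lambda>\kappa_H/T\).
For \(w>0\), let
\[\bar a(y)=\int_0^1a(y+w\sin2\pi u)\md u.\]
This is the convolution of \(a\) with a compactly supported density.
So it is continuous, and it converges to \(a\) in \(L^1_{\mathrm{loc}}\) as \(w\to0\).
Fix \(w\) such that \(f(y)=\bar a(y)+\lambda y\) is not non-decreasing.
Take \(y_1<y_2\) with \(f(y_1)>f(y_2)\), and let \(y_*\) maximize \(f\) on \([y_1,y_2]\).
With \(d=y_2-y_*>0\), we have
\begin{equation}\label{eqn-max}
f(y_*+u)\leq f(y_*)\qquad\text{for }0\leq u\leq d.
\end{equation}
By Proposition~\ref{prop-kappa}(ii), \(k^\lambda(T,\cdot)<0\) on some interval \([s_0,s_1]\subset(0,T)\).
Let \(h\) be a positive multiple of \(\1_{[s_0,s_1]}\), and let \(g(t)=\int_0^tk(t,s)h(s)\md s\).
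Then \(g\) is continuous and \(g^\lambda(T)<0\).
We choose the multiple so small that \(g^\lambda\leq d/2\).

\emph{Step 1: steering the solution.}
The process \(\Delta=Y(W+\int_0^\cdot h)-Y(W)\) is non-negative, vanishes on \([0,s_0]\), and solves \(\Delta=g+\int_0^\cdot(a(Y+\Delta)-a(Y))\md r\).
Since \(Y\) generates \((\cF_t)\), it is an adapted functional of \(Y\).
Take a smooth \(\gamma\) with \(\gamma(0)=y_0\) and \(\gamma=y_*\) on \([s_0,T]\), and let \(\gamma_N(t)=\gamma(t)+w\sin2\pi Nt\).
As \(H<1/2\), smooth functions vanishing at \(0\) belong to the Cameron--Martin space of \(B\).
By Remark~\ref{rmk-uniq}, the laws of \(Y\) and \(\gamma_N+B\) are therefore equivalent.
Evaluating the functional at \(\gamma_N+B\), we obtain a continuous adapted process \(\Delta_N\geq0\) which vanishes on \([0,s_0]\) and satisfies
\[\Delta_N(t)=g(t)+\int_0^t\big(a(\gamma_N+B+\Delta_N)-a(\gamma_N+B)\big)\md r.\]
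By Gronwall's inequality, \(\Delta_N-g\) has Lipschitz constant at most \(C(1+\|B\|_\infty)\), uniformly in \(N\).

\emph{Step 2: averaging.}
Let \(U_N\) be either \(\gamma+B\) or \(\gamma+B+\Delta_N\).
We claim that
\begin{equation}\label{eqn-avg}
\sup_{t\leq T}\Big|\int_0^t\big(a(U_N(r)+w\sin2\pi Nr)-\bar a(U_N(r))\big)\md r\Big|\longrightarrow0\qquad\text{in probability}.
\end{equation}
If \(a\) is replaced by a mollification \(a^j\), and \(\bar a\) by the corresponding average \(\bar a^j\), this holds almost surely, because \((U_N)_N\) is bounded and equicontinuous.
It remains to let \(j\to\infty\) uniformly in \(N\).
First, \(\bar a^j\to\bar a\) locally uniformly.
Second, \(a^j\to a\) almost everywhere, with uniform linear growth.
For each \(r>0\), Lemma~\ref{lem-dens} shows that the laws of \(U_N(r)+w\sin2\pi Nr\) are absolutely continuous uniformly in \(N\), and their second moments are bounded.
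By Egorov's theorem and dominated convergence in \(r\),
\[\sup_NE\int_0^T|a^j-a|(U_N(r)+w\sin2\pi Nr)\md r\longrightarrow0.\]
This proves \eqref{eqn-avg}.
Consequently,
\[\Delta_N(t)=g(t)+e_N(t)+\int_0^t\big(\bar a(y_*+B+\Delta_N)-\bar a(y_*+B)\big)\md r,\]
where \(\|e_N\|_\infty\to0\) in probability.
Here we replaced \(\gamma\) by \(y_*\), since the integrand vanishes on \([0,s_0]\).

\emph{Step 3: the contradiction.}
Let \(\varpi\) be the modulus of continuity of \(\bar a\) on \([y_*-1,y_*+d+1]\).
Choose \(\delta\in(0,1)\) with \(2\delta+2T\varpi(\delta)<\min(d/2,|g^\lambda(T)|)\).
The event \(\{\|B\|_\infty\leq\delta\}\) has positive probability, and hence so does \(\{\|B\|_\infty\leq\delta,\ \|e_N\|_\infty\leq\delta\}\) for large \(N\).
On this event, as long as \(\Delta_N\leq d\), inequality \eqref{eqn-max} gives
\[\bar a(y_*+B+\Delta_N)-\bar a(y_*+B)+\lambda\Delta_N\leq2\varpi(\delta).\]
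By \eqref{eqn-voc} and \(|e_N^\lambda|\leq2\delta\), we get \(\Delta_N(t)\leq g^\lambda(t)+2\delta+2T\varpi(\delta)<d\) up to the first time \(\Delta_N\) reaches \(d\).
So \(\Delta_N\) never reaches \(d\), and the same bound at time \(T\) gives \(\Delta_N(T)<0\).
This contradicts \(\Delta_N\geq0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nec}]
By Lemma~\ref{lem-dens}, changing \(a\) on a null set does not change the solution.
Thus (i) implies (ii) by Theorem~\ref{thm-suff}.
Statement (iii) is a special case of (ii).
If (iii) holds, then \(X\) is increasing by \eqref{eqn-excess} and Proposition~\ref{prop-nec}.
Since \(\varphi(t,\cdot)\) is strictly increasing, \(Y\) is increasing as well, and Proposition~\ref{prop-sharp} gives (i).
\end{proof}

\subsection{Distributional drift}
Let \(H<1/2\), \(\alpha\in(1-\frac1{2H},0)\) and \(a\in L^\infty([0,1];\cC^\alpha)\).
The drifts \(a_n=P_{1/n}a\) are regular, with \(\|a_n\|_\alpha\leq\|a\|_\alpha\) and \(\|a_n-a\|_{\alpha-1}\to0\).
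By \citet[Theorem~1.4(i),(ii)]{gg25}, the equation for \(Y\) has a unique strong solution, and the solutions \(Y_n\) with drift \(a_n\) satisfy
\[E[\|Y_n-Y\|_\infty^2]^{1/2}\leq C\|a_n-a\|_{\alpha-1}.\]
If \(a\) is a bounded function, the last paragraph of the proof of Proposition~\ref{prop-constr} shows that \(Y\) is the usual solution.

In this setting \(DY\) need not be non-negative.
The next lemma, proved in Section~\ref{sec-est}, shows that it is close to the positive kernel \(k\) in conditional mean square.
We put \(\tau=1+(\alpha-1)H\), so that \(\tau>1/2\).

\begin{lem}\label{lem-sew}
Let \(a\) be regular with \(\|a\|_\alpha\leq K\).
There are \(T_1\in(0,1]\) and \(C\), depending only on \(H,\alpha,K\), such that the following hold for \(T\leq T_1\) and \(0\leq s<t\leq T\).
\begin{enumerate}[(i)]
\item If \(f\) is Borel, bounded and Lipschitz in \(y\) uniformly in time, and \(\gamma\in\{\alpha-1,\alpha\}\), then
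\[E_s\Big|\int_s^tf(r,Y(r))\md r\Big|\leq C\|f\|_\gamma(t-s)^{1+\gamma H}.\]
\item If \(s>0\) and \(a\) has a bounded second derivative in \(y\), then
\[E_s\Big[\Big|\frac{D_sY(t)}{k(t,s)}-1\Big|^2\Big]^{1/2}\leq C(t-s)^\tau.\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-short}]
We first check the filtrations.
Apply Lemma~\ref{lem-sew}(i) to \(Y_l\), with \(f=a_n-a_l\) and \(\gamma=\alpha-1\), and let \(l\to\infty\).
This gives
\[E\Big|\int_0^ta_n(r,Y(r))\md r-\big(Y(t)-y_0-B(t)\big)\Big|\leq C\|a_n-a\|_{\alpha-1}\longrightarrow0.\]
Hence \(B\) is adapted to the filtration of \(Y\), and \(X\) generates \((\cF_t)\).

Fix \(\pi\in\Pi_\bc\), and suppose first that both drifts are replaced by their mollifications.
For \(0<s<t\), let
\[U_1=\frac{(D_sY_1(t))(W_1)}{k_{H_1}(t,s)},\qquad U_2=\frac{(D_sY_2(t))(W^s)}{k_{H_2}(t,s)}.\]
Both \(W_1\) and \(W^s\) are \((\cG_t)\)-Brownian motions.
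So Lemma~\ref{lem-sew}(ii) gives \(E_\pi[|U_i-1|^2|\cG_s]\leq\eta^2\), with \(\eta=C\max_iT^{\tau_i}\).
Consequently, \(E_\pi[|U_1U_2-1|\,|\cG_s]\leq2\eta+\eta^2\).
Let \(S\in[m_1m_2,M_1M_2]\) be the product of the two factors \(\partial_y\varphi_i\) in \eqref{eqn-mall}.
For \(T\leq T_0\), with \(T_0\) small enough,
\[E_\pi[SU_1U_2|\cG_s]\geq m_1m_2-M_1M_2(2\eta+\eta^2)\geq\frac{m_1m_2}2.\]
Since \(1-\rho(s)\) is non-negative and \(\cG_s\)-measurable, Proposition~\ref{prop-id} yields
\[\cD_\pi(X_1(t),X_2(t))\geq\frac{m_1m_2}2\int_0^tk_{H_1}(t,s)k_{H_2}(t,s)E_\pi[1-\rho(s)]\md s.\]
The choice of \(T_0\) does not depend on the mollification, so this inequality passes to the limit.
Thus \eqref{eqn-excess} is non-negative, and it vanishes only if \(\rho=1\).
\end{proof}

\section{Some additional estimates}\label{sec-est}
\begin{proof}[Proof of Lemma~\ref{lem-dens}]
Fix \(\theta\in(1,1/H)\) and a continuous \(f:\bbR\to[0,1]\).
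For \(\delta\leq1\), put \(g_\delta=P_\delta f-P_{\delta/2}f\), \(\eps'=t\delta^\theta\), and \(U'=U(t)-\int_{t-\eps'}^t\beta(s)\md s\).
The function \(g_\delta\) has Lipschitz constant at most \(C/\delta\), so
\[|E[g_\delta(U(t))]-E[g_\delta(U')]|\leq C\delta^{\theta-1}.\]
By \eqref{eqn-lnd}, given \(\cF_{t-\eps'}\) the variable \(U'\) is Gaussian with a deterministic standard deviation \(v\geq(\eps')^H/\sqrt2\).
Therefore
\[|E[g_\delta(U')]|\leq\|(P_\delta-P_{\delta/2})P_vf\|_\infty\leq C\delta^2\|(P_vf)''\|_\infty\leq C\delta^{2-2H\theta}.\]
Let \(\nu=\min(\theta-1,2-2H\theta)>0\).
Since \(f=P_\delta f-\sum_{j\geq0}g_{\delta2^{-j}}\), we obtain
\[E[f(U(t))]\leq\delta^{-1}\int_\bbR f(y)\md y+C\delta^\nu,\]
where \(C\) depends only on \(H,t,K\).
This extends to indicators of open sets by monotone convergence, and to indicators of Borel sets by outer regularity.
The lemma follows.
\end{proof}

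We use the stochastic sewing lemma in the following form \citep[Theorem~2.1]{le20}.
Let \(A_{s,t}\) be \(\cF_t\)-measurable and continuous in \(L^2\), with \(A_{s,s}=0\), and put \(\delta A_{s,u,t}=A_{s,t}-A_{s,u}-A_{u,t}\).
Suppose that
\[\|\delta A_{s,u,t}\|_{L^2}\leq\Gamma_1(t-s)^{\theta_1},\qquad\|E_s\delta A_{s,u,t}\|_{L^2}\leq\Gamma_2(t-s)^{\theta_2},\]
with \(\theta_1>1/2\) and \(\theta_2>1\).
Then the Riemann sums of \(A\) over \([s,t]\) converge in \(L^2\).
Their limit is within \(C(\Gamma_1(t-s)^{\theta_1}+\Gamma_2(t-s)^{\theta_2})\) of \(A_{s,t}\) in \(L^2\), where \(C=C(\theta_1,\theta_2)\).

\begin{proof}[Proof of Lemma~\ref{lem-sew}]
(i) Put \(\psi=Y-B\).
Let \([\psi]\) be the least constant such that \(E_s|\psi(t)-\psi(s)|\leq[\psi](t-s)^{1+\alpha H}\) almost surely for all \(s<t\leq T\).
It is finite because \(a\) is bounded.
By \eqref{eqn-lnd}, the function \(z\mapsto E_u[f(r,B(r)+z)]\) is bounded by \(\|f\|_\gamma(r-u)^{\gamma H}\) and has Lipschitz constant at most \(C\|f\|_\gamma(r-u)^{(\gamma-1)H}\).
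Both powers are integrable in \(r\), since \((2-\alpha)H<1\).

Set \(A_{s,t}=E_s\int_s^tf(r,B(r)+\psi(s))\md r\).
Then, almost surely, \(|A_{s,t}|\leq C\|f\|_\gamma(t-s)^{1+\gamma H}\) and
\begin{align*}
|E_s\delta A_{s,u,t}|&=\Big|E_s\int_u^tE_u\big[f(r,B(r)+\psi(s))-f(r,B(r)+\psi(u))\big]\md r\Big|\\
&\leq C\|f\|_\gamma[\psi](t-s)^{1+\gamma H+\tau}.
\end{align*}
We have \(1+\gamma H\geq\tau>1/2\), so the sewing lemma applies.
The Riemann sums converge to \(\int f(r,Y(r))\md r\).
Indeed, \(A_{s,t}\) differs from \(E_s\int_s^tf(r,Y(r))\md r\) by \(O((t-s)^2)\), and removing \(E_s\) produces martingale differences of size \(O(t-s)\).
As the bounds above hold almost surely, we may apply the lemma on \([s,T]\) conditionally on any event of \(\cF_s\).
This gives
\[E_s\Big|\int_s^tf(r,Y(r))\md r\Big|\leq C\|f\|_\gamma(t-s)^{1+\gamma H}\big(1+[\psi]T^\tau\big).\]
Taking \(f=a\) and \(\gamma=\alpha\) yields \([\psi]\leq CK(1+[\psi]T^\tau)\).
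If \(CKT^\tau\leq1/2\), then \([\psi]T^\tau\leq1\), and (i) follows.

(ii) Put \(A(r)=\int_s^r\partial_ya(v,Y(v))\md v\), and fix \(r\in(s,t]\).
By (i) with \(f=\partial_ya\) and \(\gamma=\alpha-1\),
\[E_v|A(r)-A(v)|\leq\vartheta:=C(r-s)^\tau\qquad\text{for }v\in[s,r].\]
The bounded continuous martingale \(N(v)=E_vA(r)\) therefore satisfies \(|N(s)|\leq\vartheta\) and \(E_v|N(r)-N(v)|\leq2\vartheta\).
The second bound extends to stopping times by discretization, so \(N\) has \(\mathrm{BMO}_1\) norm at most \(2\vartheta\) on \([s,r]\).

The John--Nirenberg inequality \citep[Theorem~2.1]{kazamaki94} states that a continuous martingale \(N'\) with \(\mathrm{BMO}_1\) norm \(\beta<1/4\) satisfies \(E_s\exp|N'(r)-N'(s)|\leq1/(1-4\beta)\).
Applied to \(N/(16\vartheta)\), it gives \(E_s\exp(|A(r)|/(16\vartheta))\leq3\).
We reduce \(T_1\) so that \(\vartheta\leq1/128\).
Since \(|\me^{\pm x}-1|^4\leq x^4\me^{4|x|}\), we obtain
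\begin{equation}\label{eqn-exp}
E_s\big[|\me^{\pm A(r)}-1|^4\big]^{1/4}\leq C(r-s)^\tau.
\end{equation}
By \eqref{eqn-mall}, \eqref{eqn-resp} and \eqref{eqn-kb},
\[\Big|\frac{D_sY(t)}{k(t,s)}-1\Big|\leq|\me^{A(t)}-1|+q(t-s)^q\,\me^{A(t)}\int_s^t|\me^{-A(r)}-1|\,(r-s)^{-q-1}\md r.\]
We take conditional \(L^2\) norms, and use \eqref{eqn-exp} with the inequalities of Minkowski and H\"older.
As \(\tau>1/2>q\), the result is at most
\[C(t-s)^\tau+C(t-s)^q\int_s^t(r-s)^{\tau-q-1}\md r\leq C(t-s)^\tau.\qedhere\]
\end{proof}

\end{document}
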